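\documentclass[pra,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wos}{\omega_{\rm os}}

\begin{document}

\title{Lowest quantum-radiation-pressure noise of an optical spring at a given laser power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical spring stiffens a mechanical resonator without adding thermal noise, but it does add quantum radiation pressure noise. Korth {\it et al.}\ showed that feedback removes most of this noise, down to a level set by optical loss and detector efficiency. We determine how low the noise can be made with a given laser power when the light acts on one face of the mirror. For any passive lossy optics and any controller, the noise at fixed stiffness falls no faster than the inverse cube root of the power. Reoptimized feedback saturates this law. We then show that the detector inefficiency in its prefactor can be replaced by $(2\gamma_b/\wos)^2$, where $\wos$ is the spring frequency and $\gamma_b$ is the intrinsic loss rate of a storage cavity through which the spring is fed. The resulting spring uses one beam and no detector, and it is passively stable. For narrow storage cavities and high power, its noise is within a factor of two of the bound, and it reaches the bound on both sides of a crossover. With the parameters of Korth {\it et al.}, the noise is seven times lower at the same laser power and the same power on the mirror.
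\end{abstract}

\maketitle

\section{Introduction}

Cavity optomechanics now provides quantum-limited force sensors and mechanical oscillators near their ground state~\cite{Aspelmeyer}. Extending this control to low frequencies is difficult, because a soft oscillator absorbs thermal quanta quickly. Optical dilution addresses the problem by letting light supply the restoring force~\cite{Braginsky,Corbitt1,Corbitt2}. The light then becomes a source of decoherence itself~\cite{Chang}. A convenient measure of this cost is
\be\label{nu}
\nu\equiv\frac{S_F(\wos)}{2\hbar|K(\wos)|}\,,
\ee
where $K$ is the optical rigidity and $S_F$ is the single-sided force noise spectrum. When the light dominates the restoring force, it heats the oscillator by $\nu\wos/2$ quanta per second.

Korth {\it et al.}~\cite{Korth} proposed to lower $\nu$ by detecting the power reflected from a detuned cavity and feeding it back to the laser. Their spring needs only the front face of the mirror, so the back face stays free for another experiment. Its residual noise is set by cavity loss and by the efficiency $\eta$ of the detector, and in their design a second beam provides stability. Related cancellation schemes appear in Refs.~\cite{Buchler,Szigeti,Komori}.

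Here we obtain two results for such one-sided springs. The first is a lower bound on $\nu$ at a given laser power. It covers every passive optical network, linear and nonlinear feedback, and injected squeezing. It shows that the scheme of Ref.~\cite{Korth}, once reoptimized, cannot be improved by better processing of the detected light. The second result is a passive spring that goes below the noise of that scheme by an unbounded factor as the loss of an auxiliary cavity is reduced. It is stable with one beam, and it shows that the bound is sharp.

The closest earlier bound is that of H\"upfl, Rotter and Stickler~\cite{Hupfl}. For coherent light and a lossless scatterer that responds much faster than it moves, their Eq.~(16) reads $S_F\ge2\bar F^2/\Phi$, where $\bar F$ is the mean force and $\Phi$ is the incident photon flux. We extend it to feedback, squeezing, loss and slow optics, and our spring goes below it by using slow optics. A second term in our bound is the known loss limit on displacement sensing~\cite{Demkowicz,Miao}, converted to a force. The method of proof is of the Cram\'er--Rao or fluctuation--response type~\cite{Tsang,Dechant}.

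Passive cancellation is already known for a partly transmitting mirror with a cavity on each side~\cite{Ma,Page,Dumont}. There the mean force vanishes, and the noise is limited by loss. We do not beat the scaling of those traps. We bound it, and reach the same floor with an opaque mirror lit from one side. A narrow auxiliary cavity has also been proposed for cooling~\cite{Liu}, and stable single-beam springs have been obtained in other ways~\cite{Tarabrin,Singh,Nazmiev}. What is new here is the dependence of the minimum noise on laser power and a stable design that attains it.

\section{Optical spring}

Consider a mirror of mass $m$, bare frequency $\omega_m>0$ and damping rate $\gamma_m>0$. It closes a cavity of length $L$ with coupling $G_0=\omega_c/L$ and mean photon number $N$. A round-trip loss $\epsilon$ gives the amplitude decay rate $\gamma_\epsilon=c\epsilon/4L$. Throughout, we linearize the radiation pressure about the mean field. The force on the mirror, including any feedback force, is then
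\be
\hat F(\omega)=-K(\omega)\hat x(\omega)+\hat F_{\rm noise}(\omega)\,.
\ee

The loss defines a length, and together with the required rigidity it defines a photon flux:
\be\label{Phi0}
x_\epsilon\equiv\frac{2\gamma_\epsilon}{G_0}=\frac{\epsilon\lambda}{4\pi}\,,\qquad
\Phi_0\equiv\frac{|K|x_\epsilon^2}{2\hbar}\,.
\ee
Here $\lambda$ is the optical wavelength. We measure two resources against $\Phi_0$. One is the input flux $\Phi=P_{\rm in}/\hbar\omega_0$ of a laser at frequency $\omega_0$. The other is the lost flux $\Phi_\epsilon=2\gamma_\epsilon N$, which is $\epsilon$ times the flux striking the mirror.

For a cavity with input coupling $\gamma$ and detuning $\Delta$, the rigidity is $|K|=2\hbar G_0^2N|\Delta|/(\gamma^2+\Delta^2)$. The main result of Ref.~\cite{Korth}, valid to leading order in $\gamma_\epsilon/\gamma$, $1-\eta$ and the frequency, then reads
\be\label{korth}
\nu=\frac{\gamma}{|\Delta|}\left[\frac{\gamma_\epsilon}{\gamma}+(1-\eta)+\frac{\wos^2\Delta^2}{(\gamma^2+\Delta^2)^2}\right].
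\ee
A larger detuning lowers $\nu$, but it requires more laser power to keep $K$ fixed. The noise of two springs should therefore be compared at equal $\Phi$.

\section{Limit on quantum radiation pressure noise}

We now allow the mirror cavity to be part of an arbitrary passive network, driven by any number of beams. Every mode of the network has an intrinsic loss rate of at least $\gamma_b$. The outgoing light reaches a controller with efficiency $\eta$. The controller may process it in any way, push on the mirror, and send light back. Nonclassical light from the controller enters with efficiency $\eta_{\rm in}$; ordinary modulated laser light corresponds to $\eta_{\rm in}=0$.

As shown in the Appendix, every such system with light on one face of the mirror obeys
\be\label{bound}
\nu\ \ge\ \frac{\Phi_0}{2\Phi_\epsilon}+\frac{\sigma\,\Phi_\epsilon^2}{2\Phi_0\Phi}\,,
\ee
where the effective inefficiency $\sigma$ is given by
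\begin{align}
\frac1\sigma&=\frac{\eta_{\rm in}}{1-\eta_{\rm in}}+\max\left\{\frac1{1-\eta},\,\frac1\beta\right\},\label{sigma}\\
\beta&\equiv\frac{4\gamma_b^2}{4\gamma_b^2+\wos^2}\,.
\end{align}

Each term in Eq.~\eqref{bound} comes from a vacuum fluctuation that the controller cannot recognize. The first is a fluctuation entering through the mirror loss that imitates a displacement, so the spring pushes against it. The second is a fluctuation that rescales all optical amplitudes while leaving the detected field unchanged. It modulates the mean force without being seen.

The first term favors a large $\Phi_\epsilon$ and the second a small one. Minimizing their sum, and using $\Phi_\epsilon\le\Phi$, we find
\be\label{laws}
\nu\ \ge\ \max\left\{\frac{\Phi_0}{2\Phi},\ \frac34\left(\frac{2\sigma\Phi_0}{\Phi}\right)^{1/3}\right\}.
\ee
We call these the linear law and the cube-root law. The linear law also holds when light acts on both faces, and so it bounds the traps of Refs.~\cite{Ma,Page,Dumont}.

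Without squeezing or a narrow cavity, $\sigma=1-\eta$. Feedback then saturates the cube-root law. To see this, choose $\gamma=\gamma_\epsilon/[2(1-\eta)]$ and $|\Delta|\gg\gamma,\wos$ in Eq.~\eqref{korth}. Using $N=2\gamma\Phi/\Delta^2$, we obtain
\be
\nu=\frac{3\gamma_\epsilon}{2|\Delta|}\,,\qquad
\frac{\Phi}{\Phi_0}=\frac{(1-\eta)|\Delta|^3}{4\gamma_\epsilon^3}\,.
\ee
Eliminating $\Delta$ gives the second entry of Eq.~\eqref{laws}, to the accuracy of Eq.~\eqref{korth}. In this regime a tenfold noise reduction costs a thousandfold increase in laser power, whatever controller is used.

\section{Evading the noise with a storage cavity}

Equation~\eqref{sigma} leaves room for a better spring. A cavity with $\beta<1-\eta$ could in principle outperform the detector, and we now construct one that does.

We close the input port of the mirror cavity and drive it far on the blue side, $\Delta=-\Lambda$ with $\Lambda\gg\gamma_\epsilon,\wos$. Light enters it only by hopping, at a rate $J$, from a storage cavity with intrinsic loss rate $\gamma_b$. The laser feeds the storage cavity through a port with coupling rate $\gamma_p\ll\wos$.

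The mirror cavity shifts the storage resonance and adds loss to it, by the respective amounts
\be\label{dressed}
\delta=\frac{J^2}{\Lambda}\,,\qquad \gamma_1=\frac{\gamma_\epsilon J^2}{\Lambda^2}\,.
\ee
We tune the laser to the shifted resonance and match the port to the total loss, $\gamma_p=\gamma_b+\gamma_1$.

The carrier then builds up resonantly, so a very weak hopping is enough to fill the mirror cavity. The sidebands at $\pm\wos$ lie far outside the storage resonance. Little of them reaches the port, and little vacuum noise travels the other way. In the \emph{two-stage} version, a further resonant cavity between the laser and the storage cavity blocks the remaining sideband leakage through the port.

For either version the rigidity is exactly
\be\label{K}
K=\frac{2\hbar G_0^2N\Lambda}{p^2+(\Lambda+\delta\,p/q)^2}\,,
\ee
where $s=-i\omega$, $p=s+\gamma_\epsilon$, and $q=s+\Gamma(s)$. The function $\Gamma$ is the damping of the storage mode, equal to $\gamma_b+\gamma_p$ for one stage. Near $\wos$ the rigidity is close to $2\hbar G_0^2N/\Lambda$, and the optical damping is
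\be\label{damp}
\Gamma_{\rm os}\approx\frac{2\gamma_\epsilon}{\Lambda^2}\left(J^2-\wos^2\right).
\ee
The usual antidamping of a positive spring thus changes sign when $J>\wos$, and a second beam is not needed. The Appendix proves the stability of the full system, including its slow optical modes.

\section{Residual radiation pressure noise}

Let $\xi\equiv\gamma_b/\gamma_1$ describe how the laser power is shared between the two losses, so that $\Phi_\epsilon\approx\Phi/(1+\xi)$. The residual noise is then
\be\label{res}
\nu\approx\frac{\gamma_\epsilon}{\Lambda}+\frac{\zeta\gamma_p\delta}{\wos^2}
\approx\frac{(1+\xi)\Phi_0}{2\Phi}+\frac{\zeta\beta\,\Phi}{2\xi^2\Phi_0}\,,
\ee
with $\zeta=2$ for one stage and $\zeta=1$ for two. The minimum lies at $\xi^3=2\zeta\beta\Phi^2/\Phi_0^2$.

The precise statement is as follows. Fix the mirror, its cavity and $\wos>\omega_m$. Let $\gamma_b\to0$ and $\Phi\to\infty$ at any relative rate. Then the parameters can be chosen so that the system is stable, has the required rigidity, uses a flux of at most $\Phi$, and satisfies
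\be\label{main}
\nu\le[1+o(1)]\left[\frac{\Phi_0}{2\Phi}+\frac34\left(\frac{2\zeta\beta\,\Phi_0}{\Phi}\right)^{1/3}\right].
\ee

In this limit $\sigma=\beta[1+o(1)]$ for any fixed $\eta,\eta_{\rm in}<1$. For two stages, the bracket in Eq.~\eqref{main} is therefore the sum of the two lower bounds in Eq.~\eqref{laws}. This has three consequences.

(i) When $\beta\Phi^2\ll\Phi_0^2$, the spring attains the linear law. No one- or two-sided trap with the same loss does better.

(ii) When $\beta\Phi^2\gg\Phi_0^2$, it attains the cube-root law, including the constant. Its noise is then $[\beta/(1-\eta)]^{1/3}$ times the best that laser light and feedback can achieve without a narrow cavity. With one stage, the noise is higher by a factor $2^{1/3}$.

(iii) In the crossover, the two-stage spring is within a factor of two of the optimum. We have not determined the exact optimum there.

\section{Experimental realization with a single beam}

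We compare with the double spring of Ref.~\cite{Korth}, which has $m=250$~ng, $L=1$~mm, $\epsilon=30$~ppm, $\eta=0.99$ and $\wos/2\pi\approx100$~kHz. Its blue and red beams have $\gamma_j=|\Delta_j|$, equal to $2\pi\times20$~MHz and $2\pi\times4$~MHz, and circulating powers in the ratio $390:16$.

To leading order, each beam uses a flux $\gamma_jN_j$ and contributes a rigidity $|K_j|=\hbar G_0^2N_j/\gamma_j$. By Eq.~\eqref{korth}, its noise is $2\hbar|K_j|(\gamma_\epsilon/\gamma_j+1-\eta)$. The rigidities subtract and the noises add. With $\gamma_\epsilon=2.25\times10^6\,{\rm s}^{-1}$, this gives
\be\label{resources}
\nu\approx0.061\,,\quad \Phi\approx2000\,\Phi_0\,,\quad \Phi_\epsilon\approx73\,\Phi_0\,.
\ee
For $K=m\wos^2$, this value of $\nu$ agrees with the residual temperatures of $84$~K and $60$~K quoted there.\footnote{Equation~\eqref{resources} does not depend on the wavelength. At 1064~nm and $K=m\wos^2$, it corresponds to 1.1~mW of input power and 1.4~W on the mirror. The latter is about three times the power tabulated in Ref.~\cite{Korth}, so we compare the two designs at equal rigidity using the ratios only.}

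We keep the same mirror, loss, $\Phi$ and $\Phi_\epsilon$, and add one storage cavity of length 10~cm with 10~ppm of loss. It has $\gamma_b=7.5\times10^3\,{\rm s}^{-1}$ and $\beta=5.7\times10^{-4}$. Equation~\eqref{resources} fixes $\xi\approx26.4$ and $\Lambda=2\gamma_\epsilon\Phi_\epsilon/\Phi_0$. The other parameters follow from Eq.~\eqref{dressed} and are listed in Table~\ref{t1}. They satisfy the inequalities used in the stability proof.

\begin{table}[t]
\caption{Parameters of the one-stage spring.}\label{t1}
\begin{tabular}{|ccccc|}
\hline
$\Lambda/2\pi$ & $J/2\pi$ & $\delta/2\pi$ & $\gamma_b/2\pi$ & $\gamma_p/2\pi$\\
\hline
52 MHz & 590 kHz & 6.6 kHz & 1.19 kHz & 1.24 kHz\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Noise at $\Phi=2000\,\Phi_0$ and $\Phi_\epsilon=73\,\Phi_0$, evaluated from the formulas in the text. The temperature is $T_{\rm eff}=S_F/4m\gamma_mk_B$ with $\gamma_m=2\pi\times10^{-4}\,{\rm s}^{-1}$.}\label{t2}
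\begin{tabular}{|l|cc|}
\hline
 & $\nu$ & $T_{\rm eff}$\\
\hline
Double spring with feedback~\cite{Korth} & 0.061 & 146 K\\
Bound \eqref{bound} with $\sigma=1-\eta$ & 0.020 & 48 K\\
One-stage spring, Eq.~\eqref{res} & 0.0085 & 20 K\\
Bound \eqref{bound} with $\sigma=\beta$ & 0.0076 & 18 K\\
\hline
\end{tabular}
\end{table}

Table~\ref{t2} shows the result. The noise is seven times lower than that of Ref.~\cite{Korth}, and about 12\% above the bound for this hardware. It is also less than half of what any feedback scheme could reach with the original cavity, laser light and detector. Alternatively, Eq.~\eqref{main} gives the original $\nu\approx0.06$ at $\Phi\approx20\,\Phi_0$, one hundredth of the laser power.

The optical damping in this example is about $550\,{\rm s}^{-1}$, and its noise is included in $\nu$. It shortens the ring-down time, but it is smaller than the optical heating rate of $2.7\times10^3\,{\rm s}^{-1}$. The corresponding heating rate for the double spring is $1.9\times10^4\,{\rm s}^{-1}$.

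The main experimental demand is on the mirror shared by the two cavities. With $J^2=c^2T/4LL_b$~\cite{Dumont}, where $L_b$ is the storage cavity length, its transmissivity must be $T\approx0.06$~ppm. About 110~W then circulates in the storage cavity at 1064~nm, although this light does not strike the movable mirror. We have not analyzed coating thermal noise, photothermal effects or technical laser noise.

\section{Conclusion}

We have bounded the quantum noise of a one-sided optical spring at a given laser power and shown that the bound is sharp. The noise follows a cube-root law whose prefactor is set by the better of two devices, the detector or the narrowest available cavity. A storage cavity can therefore replace the detector, the feedback loop and the stabilizing beam, while lowering the noise. With a sufficiently narrow cavity, the spring reaches the floor set by mirror loss and laser power alone, and the back face of the mirror remains free.

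\appendix

\section{Detailed analysis of the system}

We first derive the lower bound for a general network. We then solve the spring with a storage cavity, choose its parameters, and prove its stability.

\subsection{General network---the lower bound}

\subsubsection{Equations of motion}

Collect the finitely many cavity modes into a vector $\hat a$. In the input-output formalism~\cite{Gardiner}, they obey
\begin{align}
\dot{\hat a}&=-\left(iH+\tfrac12C^\dag C+\mathsf L\right)\hat a+C^\dag\hat a_{\rm in}
+\sqrt{2\mathsf L}\,\hat v-ix\,\mathsf G\bar a\,,\nonumber\\
\hat a_{\rm out}&=-\hat a_{\rm in}+C\hat a\,.\label{eom}
\end{align}
Here $H$ is Hermitian and $C$ couples the modes to the ports. The matrix $\mathsf L={\rm diag}(\gamma_j)$ contains the intrinsic loss rates $\gamma_j\ge\gamma_b>0$, and $\hat v$ is the vacuum entering through these losses. Bars denote mean amplitudes at $x=0$. The drive, $H$ and $C$ may depend on time. In that case all fluxes, responses and spectra are time averages.

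The matrix $\mathsf G={\rm diag}(g_j)$ contains the couplings to the mirror. Every mode that strikes the mirror has a round-trip loss of at least $\epsilon$, so $|g_j|\le2\gamma_j/x_\epsilon$. The spring is one-sided if all $g_j\ge0$. Up to a constant, the force is
\be\label{force}
\hat F=-\hbar\left(\bar a^\dag\mathsf G\hat a+\hat a^\dag\mathsf G\bar a\right)+\hat F_{\rm act}\,,
\ee
where $\hat F_{\rm act}$ is the force of an actuator driven by the measurement record.

The controller receives only the field $\hat d$. It produces $\hat F_{\rm act}$ and a field $\hat a_{\rm c}$, with
\begin{align}
\hat d&=\sqrt\eta\,\hat a_{\rm out}+\sqrt{1-\eta}\,\hat n\,,\\
\hat a_{\rm in}&=\hat a_{\rm c}+\sqrt{1-\eta_{\rm in}}\,\hat u\,.
\end{align}
The fields $\hat v$, $\hat n$ and $\hat u$ are independent vacua, uncorrelated with the initial state of the controller. For $\eta_{\rm in}=0$, $\hat a_{\rm c}$ is a classical drive. We assume that the loop has a unique causal solution with well-defined $K$ and $S_F$. Here $K$ is the mean linear response to a prescribed $x(t)$, and $S_F$ is the symmetrized spectrum at $x=0$. The controller need not be linear.

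Write $N_j=|\bar a_j|^2$, $\Phi=|\bar a_{\rm in}|^2$ and $\Phi_{\rm out}=|\bar a_{\rm out}|^2$. Equation~\eqref{eom} implies the photon balance
\be\label{balance}
\Phi=\Phi_{\rm out}+\sum_j2\gamma_jN_j\,.
\ee

\subsubsection{Two displacements of the vacuum inputs}

Let $x(t)$ and $r(t)$ be real functions. Hold the mirror fixed, and consider first the displacement
\be\label{disp1}
\delta v=-ix\,(2\mathsf L)^{-1/2}\mathsf G\bar a\,.
\ee
It enters Eq.~\eqref{eom} exactly as a mirror motion $x(t)$ would. To first order, the mean force therefore changes by $-Kx$.

Next consider the displacement
\begin{align}
\delta v&=\dot r\,(2\mathsf L)^{-1/2}\bar a\,,\qquad
\delta u=\frac{r\,\bar a_{\rm in}}{\sqrt{1-\eta_{\rm in}}}\,,\nonumber\\
\delta n&=-r\sqrt{\frac{\eta}{1-\eta}}\;\bar a_{\rm out}\,.\label{disp2}
\end{align}
Substitution shows that Eq.~\eqref{eom} is solved by $\hat a\to\hat a+r\bar a$ and $\hat a_{\rm out}\to\hat a_{\rm out}+r\bar a_{\rm out}$, with $\hat a_{\rm c}$ unchanged. The two changes in $\hat d$ cancel. The controller thus receives the same field and produces the same outputs, so this is the solution of the closed loop. By Eq.~\eqref{force}, the force changes by $-2r\bar F$, where $\bar F=\hbar\sum_jg_jN_j$.

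\subsubsection{Noise inequality}

A displacement $w(t)$ of the vacuum inputs $\hat b=(\hat v,\hat u,\hat n)$ is generated by $\hat\Pi=i\int(\hat b^\dag w-w^\dag\hat b)\,dt$, whose variance is $\int|w|^2dt$. To first order, it changes the mean of an observable $\hat A$ by $\delta A=i\langle[\hat\Pi,\hat A]\rangle$. The uncertainty relation gives $|\delta A|\le2({\rm Var}\,\hat A\;{\rm Var}\,\hat\Pi)^{1/2}$, and hence
\be\label{cr}
{\rm Var}\,\hat A\ \ge\ \delta A-\int|w|^2dt\,.
\ee

Take $\hat A=\int h\hat F\,dt$ with $h=f(t)\cos(\omega t+\theta)$. Here $f$ is a slowly varying window with $\int f^2dt=\tau$. Let $w$ be the sum of Eqs.~\eqref{disp1} and \eqref{disp2}. Choose $r=-\mu_2h$, and choose $x=\mu_1f\cos(\omega t+\theta+\phi)$ with $\phi$ such that the response $-Kx$ is in phase with $h$.

On loss channel $j$, the displacement is $(\dot r-ig_jx)\bar a_j/\sqrt{2\gamma_j}$. Since $x$ and $r$ are real, its squared modulus has no cross term. Averaging over $\theta$, we find up to terms $o(\tau)$
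\begin{align}
{\rm Var}\,\hat A&=\tfrac14\tau S_F(\omega)\,,\nonumber\\
\delta A&=\tfrac12\tau\left(\mu_1|K|+2\mu_2\bar F\right),\nonumber\\
\int|w|^2dt&=\tfrac12\tau\left(\mu_1^2I+\mu_2^2\Phi_{\rm eff}\right),
\end{align}
where $I=\sum_jg_j^2N_j/2\gamma_j$ and
\be\label{Phieff}
\Phi_{\rm eff}=\frac{\Phi}{1-\eta_{\rm in}}+\frac{\eta\,\Phi_{\rm out}}{1-\eta}+\omega^2\sum_j\frac{N_j}{2\gamma_j}\,.
\ee
Inserting these in Eq.~\eqref{cr} and maximizing over $\mu_1$ and $\mu_2$ gives, at every frequency,
\be\label{general}
S_F(\omega)\ \ge\ \frac{|K(\omega)|^2}{2I}+\frac{2\bar F^2}{\Phi_{\rm eff}}\,.
\ee
For $\eta=\eta_{\rm in}=0$ and $\omega\to0$, we have $\Phi_{\rm eff}=\Phi$, and the second term is the bound of Ref.~\cite{Hupfl}.

\subsubsection{Dependence on laser power}

Using Eq.~\eqref{balance}, we can rewrite Eq.~\eqref{Phieff} as
\be
\Phi_{\rm eff}=\frac{\eta_{\rm in}\Phi}{1-\eta_{\rm in}}+\frac{\Phi_{\rm out}}{1-\eta}
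+\sum_j2\gamma_jN_j\left(1+\frac{\omega^2}{4\gamma_j^2}\right).
\ee
The fluxes $\Phi_{\rm out}$ and $2\gamma_jN_j$ are nonnegative and add up to $\Phi$. At $\omega=\wos$ it follows that $\Phi_{\rm eff}\le\Phi/\sigma$.

Define $\Phi_\epsilon=x_\epsilon\sum_j|g_j|N_j$, which equals $2\gamma_\epsilon N$ for a single mirror mode. The condition $|g_j|\le2\gamma_j/x_\epsilon$ gives $\Phi_\epsilon\le\Phi$ and $I\le\Phi_\epsilon/x_\epsilon^2$. The first term of Eq.~\eqref{general} then yields $\nu\ge\Phi_0/2\Phi_\epsilon\ge\Phi_0/2\Phi$, for either sign of the $g_j$.

For a one-sided spring we also have $\bar F=\hbar\Phi_\epsilon/x_\epsilon$, and Eq.~\eqref{general} gives Eq.~\eqref{bound}. Its right-hand side is smallest at $\Phi_\epsilon^3=\Phi_0^2\Phi/2\sigma$, where it equals $\frac34(2\sigma\Phi_0/\Phi)^{1/3}$. This proves Eq.~\eqref{laws}.

\subsection{Spring with a storage cavity---exact solution}

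\subsubsection{Equations of motion}

From here on, $\hat a$ is the mirror mode and $\hat b$ is the storage mode. For one stage they obey
\begin{align}
\dot{\hat a}&=-(\gamma_\epsilon-i\Lambda)\hat a-iJ\hat b-iG_0\bar a\hat x+\sqrt{2\gamma_\epsilon}\,\hat v_a\,,\nonumber\\
\dot{\hat b}&=-(\gamma_b-i\delta)\hat b-iJ\hat a+\sqrt{2\gamma_b}\,\hat v_b\nonumber\\
&\quad-\gamma_p\hat b+\sqrt{2\gamma_p}\,\hat a_{\rm in}\,.
\end{align}
For two stages, the last line is replaced by $-i\sqrt{\gamma_p\gamma'}\,\hat b'$. The added mode is resonant with the laser, has the same intrinsic loss, and has a total decay rate $\gamma'$:
\begin{align}
\dot{\hat b}'&=-\gamma'\hat b'-i\sqrt{\gamma_p\gamma'}\,\hat b+\sqrt{2\gamma_b}\,\hat v'\nonumber\\
&\quad+\sqrt{2(\gamma'-\gamma_b)}\,\hat a_{\rm in}\,.
\end{align}
Eliminating $\hat b'$, we see that the storage mode has the damping
\be
\Gamma(s)=\gamma_b+\gamma_p\quad{\rm or}\quad
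\Gamma(s)=\gamma_b+\frac{\gamma_p\gamma'}{s+\gamma'}
\ee
in the two cases. In both, $\Gamma(0)=\gamma_t\equiv\gamma_b+\gamma_p$, and $|\Gamma|\le\gamma_t$ on the imaginary axis.

Since $J^2=\Lambda\delta$, the susceptibility of the mirror mode is
\be
Y(s)=\frac{1}{p-i\Lambda+J^2/(q-i\delta)}=\frac{q-i\delta}{P}\,,
\ee
with $P=pq-i(\Lambda q+\delta p)$. The mean fields follow from $P(0)=\gamma_\epsilon\gamma_t-i\Lambda(\gamma_t+\gamma_1)$:
\be\label{carrier}
\Phi_\epsilon=2\gamma_\epsilon N=\frac{4\gamma_p\gamma_1\,\Phi}{(\gamma_t+\gamma_1)^2+\gamma_t^2\gamma_\epsilon^2/\Lambda^2}\,.
\ee
For two stages, the right-hand side is multiplied by $1-\gamma_b/\gamma'$.

\subsubsection{Rigidity and noise}

Let a tilde denote the replacement $i\to-i$ at fixed $s$. The part of the force proportional to $x$ gives $K=-i\hbar G_0^2N(Y-\tilde Y)$. A direct expansion shows that $(q-i\delta)\tilde P-(q+i\delta)P=2i\Lambda q^2$. Also $P\tilde P=q^2E$, where
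\be
E(s)=p^2+(\Lambda+\delta\,p/q)^2\,.
\ee
Hence $K=2\hbar G_0^2N\Lambda/E$, which is Eq.~\eqref{K}.

For the noise, write the optical equations as $\dot{\bf a}=-M{\bf a}+B\,{\bf v}$, where ${\bf v}$ collects the vacuum inputs. Passivity means that $BB^\dag=M+M^\dag$. For imaginary $s$, the matrix $R=(s+M)^{-1}$ therefore satisfies $RBB^\dag R^\dag=R+R^\dag$. The fluctuation spectrum of the mirror mode is thus $2\,{\rm Re}\,Y$. Adding the two sidebands gives
\be\label{SF}
S_F=2\hbar^2G_0^2N\sum_{s=\pm i\omega}\frac{\gamma_\epsilon|q-i\delta|^2+J^2\,{\rm Re}\,\Gamma}{|P|^2}\,.
\ee

\subsection{Choice of parameters}

We now take $\gamma_b\to0$ and $\Phi\to\infty$, with $\wos$, $\gamma_\epsilon$, $G_0$, the mechanical parameters and the target rigidity $m(\wos^2-\omega_m^2)$ fixed. Given $\xi>0$, set
\begin{align}
\gamma_1&=\frac{\gamma_b}{\xi}\,,\qquad \Lambda=\frac{2\gamma_\epsilon\Phi}{(1+\xi)\Phi_0}\,,\qquad J^2=\frac{\gamma_1\Lambda^2}{\gamma_\epsilon}\,,\nonumber\\
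\gamma_p&=\gamma_b+\gamma_1\,,\qquad \gamma'=\sqrt{\gamma_p\wos}\,.
\end{align}
As $\xi$ increases, $J$ decreases from infinity to zero. Let $\xi_J$ be the value at which $J=2\wos$, and choose
\be
\xi=\min\{\xi_*,\xi_J\}\,,\qquad \xi_*=\left(2\zeta\beta\,\Phi^2/\Phi_0^2\right)^{1/3}.
\ee
This ensures that $J\ge2\wos$.

Three further properties hold in the limit.

(a) $\Lambda\to\infty$, because $\gamma_\epsilon/\Lambda\le(1+\xi_*)\Phi_0/2\Phi\to0$.

(b) $\gamma_1\to0$. If $\xi=\xi_*$, then $\gamma_1/\wos=O[\beta^{1/6}(\Phi_0/\Phi)^{2/3}]$. If $\xi=\xi_J$, then $\gamma_1=4\gamma_\epsilon\wos^2/\Lambda^2$. Consequently $\gamma_t$, $\gamma'$ and $\gamma_p/\gamma'$ all tend to zero.

(c) $\delta$ is bounded. If $\xi=\xi_*$, then $\delta^2/\wos^2=[1+o(1)]\,\xi/[2\zeta(1+\xi)^2]$. If $\xi=\xi_J$, then $\delta=4\wos^2/\Lambda$.

Uniformly for $s=iy$ with $|y|\ge\wos$, these give
\be\label{est}
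q=iy\,[1+o(1)]\,,\qquad \delta\,p/q=O(1)\,.
\ee
At the spring frequency, $E=\Lambda^2[1+o(1)]$ and $|P|^2=\wos^2\Lambda^2[1+o(1)]$. Equation~\eqref{carrier} gives $\Phi_\epsilon=[1+o(1)]\,\Phi/(1+\xi)$. Thus $K=[1+o(1)]\,2\hbar\Phi_0/x_\epsilon^2$, which approaches the target.

In Eq.~\eqref{SF}, the values of $|q-i\delta|^2$ at the two sidebands add to $2(|q|^2+\delta^2)$. Using $\gamma_\epsilon\delta/\Lambda=\gamma_1$, we obtain
\be
\nu=[1+o(1)]\left\{\frac{\gamma_\epsilon}{\Lambda}+\frac{\delta}{\wos^2}\left[\gamma_1+{\rm Re}\,\Gamma(i\wos)\right]\right\}.
\ee
The inner bracket is $2\gamma_p$ for one stage and $\gamma_p[1+o(1)]$ for two. Since $\gamma_p\delta=2\gamma_b^2\Phi/\xi^2\Phi_0$, this is Eq.~\eqref{res}.

If $\xi=\xi_*$, substitution gives Eq.~\eqref{main}. If $\xi=\xi_J$, the second term of Eq.~\eqref{res} is $4\zeta\gamma_p/\Lambda$, which is negligible against the first. The first is at most $(1+\xi_*)\Phi_0/2\Phi$, so Eq.~\eqref{main} holds again.

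Finally, for fixed optics $K$ is proportional to the laser power, while $\nu$ does not depend on it. We can therefore design for a flux $[1-o(1)]\Phi$ and trim the power to meet the target rigidity exactly.

\subsection{Stability}

Let $g=2\hbar G_0^2N\Lambda/m$. Its operating value is $g_{\rm op}=[1+o(1)](\wos^2-\omega_m^2)\Lambda^2$. The characteristic polynomial of the full system is that of the optics multiplied by
\be
s^2+\gamma_ms+\omega_m^2+g/E(s)\,.
\ee
At $g=0$ every eigenvalue lies in the open left half-plane, since all modes are damped. The eigenvalues depend continuously on $g$. It is therefore enough to exclude an eigenvalue $s=iy$ with $y\ge0$ for $0<g\le g_{\rm op}$.

Such an eigenvalue would satisfy $(y^2-\omega_m^2-i\gamma_my)E(iy)=g$. This is impossible at $y=0$, because $E(0)>0$. For $y>0$ it requires both
\be\label{cross}
{\rm Im}\,E(iy)>0\quad{\rm and}\quad|y^2-\omega_m^2|\,|E(iy)|\le g_{\rm op}\,.
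\ee
We show that one of these fails in each of three ranges.

(i) $0<y\le\frac32\wos$. Write $q(iy)=\Gamma_r+iuy$. Here $0<\Gamma_r\le\gamma_t$ and $1-\gamma_p/\gamma'\le u\le1$, with $u=1$ for one stage. Then ${\rm Re}(p/q)=(\gamma_\epsilon\Gamma_r+uy^2)/|q|^2>0$, and
\begin{align}
\frac{{\rm Im}\,E}{2y}&=\gamma_\epsilon-\delta\left[\Lambda+\delta\,{\rm Re}(p/q)\right]\frac{\gamma_\epsilon u-\Gamma_r}{|q|^2}\label{ImE}\\
&\le\gamma_\epsilon-J^2\,\frac{\gamma_\epsilon u-\gamma_t}{\gamma_t^2+y^2}\,.\nonumber
\end{align}
Since $J\ge2\wos$, this is at most $\gamma_\epsilon[1-\frac{16}{9}+o(1)]<0$. The first condition fails.

(ii) $\frac32\wos\le y\le\frac12\Lambda$. By Eq.~\eqref{est}, $|E|\ge|\Lambda+\delta p/q|^2-|p|^2\ge[\frac34-o(1)]\Lambda^2$. Also $y^2-\omega_m^2\ge\frac94(\wos^2-\omega_m^2)$. The product is at least $[\frac{27}{16}-o(1)]\,g_{\rm op}$, so the second condition fails.

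(iii) $y\ge\frac12\Lambda$. Now $p/q-1=(\gamma_\epsilon-\Gamma)/q=O(1/y)$, so ${\rm Im}\,E=2\gamma_\epsilon y+O(1)$. The product is at least $[\frac14-o(1)]\gamma_\epsilon\Lambda^3$. This exceeds $g_{\rm op}=O(\Lambda^2)$, and the second condition fails again.

No eigenvalue reaches the imaginary axis, so the system is stable. At $y=\wos$, Eq.~\eqref{ImE} gives ${\rm Im}\,E\approx2\gamma_\epsilon(\wos^2-J^2)/\wos$. For $\omega_m\ll\wos$ we have $\Gamma_{\rm os}\approx-\wos\,{\rm Im}\,E/\Lambda^2$, which is Eq.~\eqref{damp}.

\end{document}
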